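\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs in the potential theory of the Wess--Zumino--Witten equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We give a short proof of Wu's theorem that $\omega$-harmonicity on graphs characterizes the Wess--Zumino--Witten (WZW) equation in the space of K\"ahler potentials. The proof also characterizes supersolutions.

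We then simplify Wu's two existence theorems by separating them. The Dirichlet problem for the WZW equation is solved without quantization, hence in every K\"ahler class. Harmonic maps are quantized without Perron envelopes, by showing that the finite dimensional approximations form a Cauchy sequence.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $\mathcal H_\omega$ consist of the smooth real functions $\phi$ with $\omega_\phi=\omega+\ddb\phi>0$. We regard a map from an open set $D\subset\C^m$ to $\mathcal H_\omega$ as a function $u$ on $D\times X$. With $\pi:D\times X\to X$ the projection, put $\Omega_u=\pi^*\omega+\ddb u$ and $\beta=i\sum_jdz_j\wedge d\bar z_j$. The Wess--Zumino--Witten (WZW) equation reads
\begin{equation}\label{wzw}
\Omega_u^{n+1}\wedge\beta^{m-1}=0.
\end{equation}
For $m=1$ and $u$ independent of $\im z$, it describes geodesics in $\mathcal H_\omega$ (\cite{Semmes,Donaldson}). Guided by the interpolation theory of norms (\cite{Rochberg,Slod,CS}), Wu introduced the following notions in \cite{Wu23,Wu24}. Throughout, $\psi$ is a local potential of $\omega$, and subharmonic functions may be identically $-\infty$.

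\begin{definition}
A function $u:D\times X\to[-\infty,\infty)$ is \emph{$\omega$-subharmonic on graphs} if it is upper semicontinuous (usc) and $z\mapsto(u+\psi)(z,f(z))$ is subharmonic for every local holomorphic map $f$ from $D$ to $X$.
\end{definition}

\begin{definition}
A function $u:D\times X\to(-\infty,\infty]$ is \emph{$\omega$-superharmonic on graphs} if it is lower semicontinuous and
$$\delta(v,u)(z)=\max_{x\in X}\,(v-u)(z,x)$$
is subharmonic in $U$ whenever $U\subset D$ is open and $v$ is $\omega$-subharmonic on graphs in $U\times X$. A function with both properties is \emph{$\omega$-harmonic on graphs}.
\end{definition}

The main theorem of Wu's theory, \cite[Theorem 1.3]{Wu24}, is the last assertion below.

\begin{theorem}\label{char}
Let $u\in C^2(D\times X)$ satisfy $\omega_{u(z,\cdot)}>0$ for every $z\in D$.
\begin{enumerate}[(a)]
\item $u$ is $\omega$-subharmonic on graphs if and only if $\Omega_u^{n+1}\wedge\beta^{m-1}\ge0$.
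\item $u$ is $\omega$-superharmonic on graphs if and only if $\Omega_u^{n+1}\wedge\beta^{m-1}\le0$.
\end{enumerate}
In particular, $\omega$-harmonicity of $u$ on graphs is equivalent to (\ref{wzw}).
\end{theorem}

Like Wu, we use the graph through a given point on which the Laplacian of $u+\psi$ is smallest. An orthogonal splitting replaces the determinant expansion and Schur's formula, and the ordinary maximum principle replaces Saks' criterion for subharmonicity. Part (a) is \cite[Lemma 4.1]{Wu23}. The ``only if'' in (b) is left open in \cite[Section 3]{Wu24}, where it is conjectured to follow from a Legendre duality. We obtain it from one explicit test function, and make no claim about that duality.

The larger savings come in the two existence theorems of \cite{Wu24}, both of which rest there on the quantization theorem \cite[Theorem 1.2]{Wu23}. Suppose $D$ is bounded and regular, so that continuous functions on $\partial D$ have harmonic extensions continuous on $\overline D$. Let $\nu\in C(\partial D\times X)$ have all slices $\nu(\zeta,\cdot)$ in $\PSH(X,\omega)$. The Perron family $G_\nu$ consists of the functions $u$ that are $\omega$-subharmonic on graphs and satisfy $\limsup_{z\to\zeta}u(z,x)\le\nu(\zeta,x)$ for all $(\zeta,x)\in\partial D\times X$.

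\begin{theorem}\label{perron}
The envelope $V=\sup G_\nu$ is $\omega$-harmonic on graphs, and extends continuously to $\overline D\times X$ with boundary values $\nu$.
\end{theorem}

For integral $[\omega]$ this is \cite[Theorem 1.5 and Lemma 2.4]{Wu24}, where continuity comes from approximation by Hermitian--Yang--Mills metrics. We get continuity by translating competitors, as Walsh does in \cite{Walsh}. No line bundle is involved, so the integrality assumption disappears. This answers a question raised in \cite[Section 3]{Wu23} and \cite[Section 1]{Wu24}.

\subsection{Harmonic maps}

Now let $\omega$ be the curvature of a Hermitian line bundle $(L,h)$, and let $\mathcal H_k$ be the set of inner products on $E_k=H^0(X,L^k)$. The Hilbert and Fubini--Study maps are
$$H_k(\phi)(s,s)=\int_Xh^k(s,s)e^{-k\phi}\omega^n,\qquad FS_k(G)=\frac1k\log\sup_{G(s,s)\le1}h^k(s,s).$$
Take a regular bounded open set $D'\subset\R^m$ and $\nu\in C(\partial D'\times X)$ with slices in $\PSH(X,\omega)$. Let $V^k:\overline{D'}\to\mathcal H_k$ be the harmonic map with boundary values $H_k(\nu)$. Thus $V^k$ is continuous on $\overline{D'}$ and smooth in $D'$, where
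\begin{equation}\label{matrix}
\sum_j\frac{\partial}{\partial t_j}\Big((V^k)^{-1}\frac{\partial V^k}{\partial t_j}\Big)=0.
\end{equation}
As in \cite{Wu24}, which refers to \cite{Hamilton} for their existence, these maps are part of the setting.

\begin{theorem}\label{harm}
The functions $FS_k(V^k)$ converge uniformly on $\overline{D'}\times X$. Their limit $V$ is continuous, has slices in $\PSH(X,\omega)$, and equals $\nu$ on $\partial D'\times X$. If $V$ is $C^2$ in $D'\times X$, it satisfies the harmonic map equation
\begin{equation}\label{hme}
\sum_j\big(|\nabla V_{t_j}|_V^2-2V_{t_jt_j}\big)=0.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.6]{Wu24}. The gradient and its norm are taken in the metric $\omega_{V(t,\cdot)}$. Where this form degenerates, (\ref{hme}) is understood as (\ref{wzw}) for $V(\re z,x)$. Earlier results concern geodesics (\cite{PS,Bern18}) and toric manifolds (\cite{RZ}).

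We use the same two estimates as \cite[Section 4]{Bern18} and \cite[Section 3]{Wu23}, but we compare $FS_k(V^k)$ with $FS_l(V^l)$ instead of with an envelope. Then only $C^2$ subsolutions occur. This removes the envelope and its barriers, the regularization of nonsmooth subsolutions, the Coifman--Semmes theory of Perron families of norms, and the proof of rotational invariance. Beyond classical facts on subharmonic functions, the proofs in this paper quote only the $L^2$ theorems of H\"ormander and Ohsawa--Takegoshi, and only for Theorem \ref{harm}.

Section \ref{lemmas} contains two elementary lemmas. Theorems \ref{char}, \ref{perron} and \ref{harm} are proved in Sections \ref{secchar}, \ref{secperron} and \ref{secharm}, which are independent of one another.

\section{Lemmas}\label{lemmas}

Write $\partial_j=\partial/\partial z_j$ and $\Delta=\sum_j\partial_j\bar\partial_j$. We identify a real $(1,1)$-form $i\sum a_{p\bar q}\,dw_p\wedge d\bar w_q$ with the Hermitian form $(a_{p\bar q})$ on the holomorphic tangent space. For such a form $\Omega$ at $(z,x)\in D\times X$, set
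$$c(\Omega)=\inf_{\xi_1,\dots,\xi_m\in T_xX}\ \sum_j\Omega(\partial_j+\xi_j,\partial_j+\xi_j),$$
and abbreviate $c(\Omega_u)$ to $c(u)$. For $u\in C^2$ and $f$ holomorphic, the chain rule gives
\begin{equation}\label{chain}
\Delta\big[(u+\psi)(z,f(z))\big]=\sum_j\Omega_u(\partial_j+\partial_jf,\partial_j+\partial_jf).
\end{equation}
The value and first derivatives of $f$ at a point can be prescribed. Hence, for any $C^2$ function $u$,
\begin{equation}\label{sub}
u\text{ is $\omega$-subharmonic on graphs}\iff c(u)\ge0.
\end{equation}

\begin{lemma}\label{linear}
Let $\eta$ be the restriction of $\Omega$ to $T_xX$. If $\eta>0$, then the infimum $c(\Omega)$ is attained, and
\begin{equation}\label{formula}
c(\Omega)=\sum_j\big(\Omega(\partial_j,\partial_j)-|\Omega(\partial_j,\cdot)|_\eta^2\big),
\end{equation}
where $\Omega(\partial_j,\cdot)$ is restricted to $T_xX$. In particular $c$ is continuous on the set of such forms. Moreover, $\Omega^{n+1}\wedge\beta^{m-1}$ is $c(\Omega)$ times a positive volume form.
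\end{lemma}

\begin{proof}
Write $\partial_j=e_j+v_j$, with $v_j\in T_xX$ and $e_j$ $\Omega$-orthogonal to $T_xX$. Then
$$\Omega(\partial_j+\xi,\partial_j+\xi)=\Omega(e_j,e_j)+|v_j+\xi|_\eta^2.$$
So $c(\Omega)=\sum_j\Omega(e_j,e_j)$, attained at $\xi_j=-v_j$, and taking $\xi=0$ gives (\ref{formula}). In the splitting $\operatorname{span}(e_j)\oplus T_xX$ we have $\Omega=\alpha+\eta$, where $\alpha=i\sum\Omega(e_j,e_l)\,dz_j\wedge d\bar z_l$ has trace $c(\Omega)$. Counting degrees,
\[\Omega^{n+1}\wedge\beta^{m-1}=(n+1)\,\eta^n\wedge\alpha\wedge\beta^{m-1}=\frac{n+1}{m}\,c(\Omega)\,\eta^n\wedge\beta^m.\qedhere\]
\end{proof}

The next lemma is the classical maximum principle applied along graphs. For a similar use of it, see \cite[Section 3]{BP}.

\begin{lemma}\label{max}
Let $U\subset\C^m$ be bounded and open, $Y$ compact, and $F:\overline U\times Y\to[-\infty,\infty)$ usc. Suppose every $(z_0,y_0)\in U\times Y$ lies on the graph of a map $f$, defined near $z_0$, such that
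$$F(z,f(z))=S(z)-R(z),\qquad S\text{ subharmonic},\quad R\in C^2,\quad\Delta R(z_0)\le0.$$
If $F\le0$ on $\partial U\times Y$, then $F\le0$. The same holds when $U=D'+i\R^m$, with $D'\subset\R^m$ bounded and open, and $F$ is independent of $\im z$.
\end{lemma}

\begin{proof}
Otherwise, for small $\varepsilon>0$, the function $F+\varepsilon|\re z|^2$ attains a finite maximum at some $(z_0,y_0)\in U\times Y$. Then $S+(\varepsilon|\re z|^2-R)$ has a maximum at $z_0$. But the second summand has positive Laplacian near $z_0$, so the mean of the sum over a small sphere about $z_0$ exceeds its value at $z_0$.
\end{proof}

\section{Proof of Theorem \ref{char}}\label{secchar}

By Lemma \ref{linear}, the form $\Omega_u^{n+1}\wedge\beta^{m-1}$ has the sign of $c(u)$. So (a) is (\ref{sub}), and it remains to prove (b).

Suppose $c(u)\le0$, and let $v$ be $\omega$-subharmonic on graphs in $U\times X$. Since $X$ is compact, $\delta(v,u)$ is usc. Let $B\Subset U$ be a ball, and let $g\in C(\overline B)$ be harmonic in $B$ with $\delta(v,u)\le g$ on $\partial B$. Through any point of $B\times X$ passes a holomorphic graph for which (\ref{chain}) equals $c(u)$ at that point. Thus Lemma \ref{max} applies to
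$$F=v-u-g=(v+\psi)-(u+\psi+g)$$
and gives $\delta(v,u)\le g$ in $B$. Hence $\delta(v,u)$ is subharmonic.

Conversely, suppose $c(u)>m\gamma>0$ at some point, which we may take to be $(0,x_0)$. Pick a smooth function $\chi\ge0$ on $X$ that vanishes exactly at $x_0$, and put
$$v=u-(\varepsilon-K|z|^2)\chi-\gamma|z|^2.$$
Along $\{0\}\times X$ we have $\Omega_v=\Omega_{u-\varepsilon\chi}+(K\chi-\gamma)\beta$, so there
$$c(v)=c(u-\varepsilon\chi)-m\gamma+mK\chi.$$
For $\varepsilon=0$ and $K\ge0$ this is positive on a fixed neighborhood of $x_0$, and a large $K$ makes it positive on all of $X$. Now fix a small $\varepsilon>0$, and then a small ball $U$ about $0$. By continuity, $\omega_{v(z,\cdot)}>0$, $c(v)>0$ and $K|z|^2\le\varepsilon$ on $U\times X$. So $v$ is $\omega$-subharmonic on graphs there, whereas $\delta(v,u)=-\gamma|z|^2$ is not subharmonic. Thus $u$ is not $\omega$-superharmonic on graphs.\qed

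\section{Proof of Theorem \ref{perron}}\label{secperron}

The barriers and the gluing below follow \cite[Sections 2 and 4]{Wu24}. The substitute for quantization is Lemma \ref{equi}.

Adding a constant, we assume $0\le\nu\le M$. Let $P$ denote harmonic extension in $z$. As $P$ does not increase sup norms, $P\nu$ is continuous on $\overline D\times X$. Constant graphs show that $V\le P\nu\le M$, and $V\ge0$ because $0\in G_\nu$. For $\zeta\in\partial D$ put $p_\zeta=\min_x(\nu(\cdot,x)-\nu(\zeta,x))\in C(\partial D)$. The continuous function $\nu(\zeta,x)+Pp_\zeta(z)$ belongs to $G_\nu$ and equals $\nu$ at $z=\zeta$. Therefore $V$, extended by $\nu$, is continuous at each point of $\partial D\times X$.

Let $d$ be the Riemannian distance on $X$. By compactness of $\partial D\times X$, for each $\varepsilon>0$ there is $\tau>0$ such that, on $\overline D\times X$,
\begin{equation}\label{bdry}
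|V(z,x)-V(z',y)|\le\varepsilon\quad\text{if}\quad\dist(z,\partial D),\ |z-z'|,\ d(x,y)\le\tau.
\end{equation}

\begin{lemma}\label{equi}
The functions $V(z,\cdot)$, $z\in D$, are uniformly equicontinuous.
\end{lemma}

The proof is a sup-convolution. Its logarithmic penalty is suggested by the Kiselman--Legendre transform (see \cite{BD}), and the translations in charts by \cite{BK}.

\begin{proof}
Cover $X$ by finitely many coordinate balls, each relatively compact in a chart on which $\omega$ has a potential. For $x$ in such a ball and small $a\in\C^n$, the function $\rho=d(x,x+a)^2$ is smooth in $(x,a)$ and comparable to $|a|^2$. By Taylor's formula in $a$, its $x$-derivatives are also $O(|a|^2)$. So $\ddb_x\rho\le A\rho\,\omega$ for a constant $A>0$. Consequently $\ell_r=\log(1+d^2/r^2)$ satisfies
\begin{equation}\label{log}
\ddb_x\big[\ell_r(x,x+a)\big]\le\frac{\ddb_x\rho}{r^2+\rho}\le A\omega\qquad\text{for every }r>0.
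\end{equation}

Fix $\varepsilon>0$ and put $\kappa=1+(A+1)\varepsilon$. Choose $a_0>0$ so that (\ref{log}) and $\ddb_x[\psi(x+a)]\le(1+\varepsilon)\omega$ hold in all our balls for $|a|\le a_0$. Given $u\in G_\nu$ with $u\ge0$, define the usc function
$$\tilde u(z,x)=\max_{y\in X}\big(u(z,y)-\varepsilon\ell_r(x,y)\big).$$
Since $0\le u\le M$, a maximizing $y$ satisfies $d(x,y)^2\le r^2e^{M/\varepsilon}$. Fix $r$, independent of $u$, so small that this forces $d(x,y)\le\tau$ and, in each of our balls containing $x$, $y=x+a$ with $|a|\le a_0$. By (\ref{bdry}), the upper limits of $\tilde u$ at the boundary are at most $\nu+\varepsilon$. In each ball,
$$(\tilde u+\kappa\psi)(z,x)=\max_{|a|\le a_0}\Big\{(u+\psi)(z,x+a)+\big[\kappa\psi(x)-\psi(x+a)-\varepsilon\ell_r(x,x+a)\big]\Big\}.$$
The first term is subharmonic on holomorphic graphs, and the square bracket is plurisubharmonic in $x$. The maximum, being usc, is thus subharmonic on holomorphic graphs. As $\nu/\kappa\le\nu$, we conclude that $(\tilde u-\varepsilon)/\kappa\in G_\nu$.

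For $d(x,y)\le r$ this gives $u(z,y)-2\varepsilon\le\tilde u(z,x)-\varepsilon\le\kappa V(z,x)$. Since $G_\nu$ is stable under $u\mapsto\max(u,0)$, taking the supremum over $u$ yields
\[V(z,y)-V(z,x)\le\big(2+(A+1)M\big)\varepsilon.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{perron}]
Let $V^*$ be the usc regularization of $V$, and let $f$ be holomorphic. By Lemma \ref{equi}, $(V^*+\psi)(z,f(z))$ is the usc regularization of $(V+\psi)(z,f(z))$. The latter is a locally bounded supremum of subharmonic functions, so the former is subharmonic. Hence $V^*\in G_\nu$, and so $V=V^*\in G_\nu$.

Let $U\Subset D$ be open, and let $v$ be usc on $\overline U\times X$ and $\omega$-subharmonic on graphs in $U\times X$. Then
\begin{equation}\label{glue}
v\le V\text{ on }\partial U\times X\quad\Longrightarrow\quad v\le V\text{ on }U\times X.
\end{equation}
Indeed, consider the function equal to $\max(v,V)$ over $U$ and to $V$ elsewhere. It is usc. At points outside $U$ it inherits the sub-mean inequality on graphs from $V$, which it dominates. So it lies in $G_\nu$.

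Apply (\ref{glue}) to $U=\{z\in D:\dist(z,\partial D)>\tau\}$ and $v(z,x)=V(z+b,x)-\varepsilon$, where $|b|<\tau$. Together with (\ref{bdry}), this gives $V(z+b,x)\le V(z,x)+\varepsilon$ whenever $z,z+b\in\overline D$. In view of Lemma \ref{equi}, $V$ is continuous.

Finally, let $v$ be $\omega$-subharmonic on graphs over a neighborhood of a closed ball $\overline B\subset D$. If $g\in C(\overline B)$ is harmonic in $B$ and $\delta(v,V)\le g$ on $\partial B$, then (\ref{glue}) for $v-g$ gives $\delta(v,V)\le g$ in $B$. So the usc function $\delta(v,V)$ is subharmonic, and $V$ is $\omega$-superharmonic on graphs.
\end{proof}

\section{Harmonic maps}\label{secharm}

For a continuous function $\Phi$ on $X$ and a section $w$ of $L^k$, write $|w|^2=h^k(w,w)$ and
$$\|w\|_\Phi^2=\int_X|w|^2e^{-\Phi}\omega^n,\qquad\eta_\Phi=k\omega+\Ric\omega+\ddb\Phi.$$
Thus $\eta_\Phi$ is the curvature of the induced metric on $L^k\otimes K_X^{-1}$. We use two standard theorems.

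\begin{itemize}
\item[(H)] \emph{H\"ormander's estimate} (\cite[Th\'eor\`eme 4.1]{Demailly}). Suppose $\Phi\in C^2$ and $\eta_\Phi>0$. Let $\Pi$ be the $\|\cdot\|_\Phi$-orthogonal projection onto $E_k$. Every $C^1$ section $w$ satisfies
$$\|w-\Pi w\|_\Phi^2\le\int_X|\bar\partial w|_{\eta_\Phi}^2e^{-\Phi}\omega^n.$$
(This follows from the case of smooth $\Phi$ and $w$ by approximation in $C^2$ and $C^1$.)

\item[(OT)] \emph{Ohsawa--Takegoshi extension from a point} (\cite{OT}; for this form, \cite[Lemma 4.1]{Bern18}). There are $c_0,C_0>0$, depending only on $(X,\omega)$, with the following property. If $\eta_\Phi\ge c_0\omega$ as currents, then for each $x\in X$ some $s\in E_k$ has $\|s\|_\Phi=1$ and $|s(x)|^2\ge e^{\Phi(x)-C_0}$.
\end{itemize}

Put $u_k=FS_k(V^k)$. A constant added to $\nu$ is also added to $u_k$, so we assume $0\le\nu\le M$. Fix a positive integer $k_0$ with $k_0\omega+\Ric\omega\ge c_0\omega$, and consider only $k>k_0$. Then (OT) applies to $\Phi=(k-k_0)\phi$ for any continuous $\phi\in\PSH(X,\omega)$. In particular $L^k$ has no base points. If also $\phi\le M$, then for $G\in\mathcal H_k$ and $C=k_0M+C_0$,
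\begin{equation}\label{lower}
G\le\|\cdot\|^2_{(k-k_0)\phi}\quad\Longrightarrow\quad FS_k(G)\ge\frac{(k-k_0)\phi-C_0}{k}\ge\phi-\frac Ck.
\end{equation}

We view functions of $t$ as functions on the tube $D=D'+i\R^m$ through $t=\re z$. Let $\mathcal S$ be the set of $\phi\in C(\overline{D'}\times X)\cap C^2(D'\times X)$ such that $c(\phi)\ge0$, and $\phi\le\nu$ on $\partial D'\times X$.

\begin{lemma}\label{first}
There are constants $\varepsilon_k\to0$ such that $u_k-\varepsilon_k\in\mathcal S$. Also, $\log V^k(s,s)$ is subharmonic for every local holomorphic map $s$ from $D$ to $E_k\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $G$ be a positive Hermitian matrix solution of (\ref{matrix}), let $s$ be holomorphic and nonvanishing, and put $N=s^*Gs$. After a constant change of basis, $G=I$ at a given point. There the matrices $\partial_jG=\frac12G_{t_j}$ are Hermitian, and the equation says $\Delta G=\sum_j(\partial_jG)^2$. With $\sigma_j=\partial_js+(\partial_jG)s$ we get
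$$\partial_jN=s^*\sigma_j,\qquad\Delta N=\sum_j|\sigma_j|^2.$$
So $\Delta\log N\ge0$ by the Cauchy--Schwarz inequality. This proves the second assertion.

The dual inner product has matrix $Q=(G^T)^{-1}$, which also solves (\ref{matrix}) because $Q^{-1}Q_{t_j}=-(G^{-1}G_{t_j})^T$. In a local frame of $L$ of squared length $e^{-\psi}$, evaluation at $x$ is a nonzero element of $E_k^*$ depending holomorphically on $x$. Its squared dual norm for $V^k$ is $e^{k(u_k+\psi)}$. Hence $u_k$ is continuous on $\overline{D'}\times X$, smooth inside, and $\omega$-subharmonic on graphs. By (\ref{sub}), $c(u_k)\ge0$.

Let $\mu$ be a common modulus of continuity of the functions $\nu(t,\cdot)$. Use a fixed finite atlas, and apply the sub-mean inequality to $s\in E_k$ on a coordinate ball about $x$ whose radius is comparable to $1/k$ and which lies within distance $1/k$ of $x$. The oscillation of $k\psi$ on this ball is uniformly bounded, so
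$$|s(x)|^2e^{-k\nu(t,x)}\le C_1k^{2n}e^{k\mu(1/k)}H_k(\nu(t,\cdot))(s,s),\qquad t\in\partial D',$$
with $C_1$ independent of $k,s,t,x$. Thus $u_k\le\nu+\varepsilon_k$ on the boundary, where $\varepsilon_k=\mu(1/k)+k^{-1}\log(C_1k^{2n})$.
\end{proof}

\begin{lemma}\label{second}
Every $\phi\in\mathcal S$ satisfies $\phi\le u_k+C/k$ on $\overline{D'}\times X$.
\end{lemma}

\begin{proof}
Taking $\xi_j=0$ in the definition of $c(\phi)$ shows that $\phi$ is subharmonic in $t$, so $\phi\le M$. Letting $\xi_1$ tend to infinity along a ray shows that $\omega_{\phi(t,\cdot)}\ge0$ for $t\in D'$. Put $\Phi=(k-k_0)\phi$. By (\ref{lower}) and continuity, it is enough to prove that
$$F(z,[s])=\log V^k_z(s,s)-\log\|s\|^2_{\Phi(z,\cdot)}\le0\qquad\text{on }\overline D\times\mathbb P(E_k).$$
This holds over $\partial D$, where $\Phi\le k\nu$. We verify the other hypothesis of Lemma \ref{max} by the computation of Berndtsson \cite{Bern09}.

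Given $z_0\in D$ and $s_0\ne0$, let $\Phi_j=\partial_j\Phi(z_0,\cdot)$, and let $\Pi$ be the projection for the weight $\Phi(z_0,\cdot)$. Take the complex affine map $s(z)$ with $s(z_0)=s_0$ and $\partial_js=\Pi(\Phi_js_0)$. Put $N(z)=\|s(z)\|^2_{\Phi(z,\cdot)}$. Differentiating under the integral and applying (H) to $w=\Phi_js_0$, we find at $z_0$
\begin{align*}
\Delta N&=\sum_j\|\Pi(\Phi_js_0)-\Phi_js_0\|_\Phi^2-\int_X\Delta\Phi\,|s_0|^2e^{-\Phi}\omega^n\\
&\le-\int_X\Big(\Delta\Phi-\sum_j|\bar\partial\Phi_j|^2_{\eta_\Phi}\Big)|s_0|^2e^{-\Phi}\omega^n.
\end{align*}
By (\ref{formula}), the expression in parentheses is $c(\Omega)$ for $\Omega=(k-k_0)\Omega_\phi+\pi^*(k_0\omega+\Ric\omega)$. Since $c(\Omega)\ge(k-k_0)c(\phi)\ge0$, we get $\Delta\log N\le\Delta N/N\le0$ at $z_0$. So Lemma \ref{max} applies with $R=\log N$ and $S=\log V^k(s,s)$, which is subharmonic by Lemma \ref{first}.
\end{proof}

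\begin{proof}[Proof of Theorem \ref{harm}]
The two lemmas give
$$u_l-\varepsilon_l\le u_k+C/k\qquad\text{for all }k,l>k_0.$$
Hence $(u_k)$ is uniformly Cauchy, and its limit $V$ satisfies $-C/k\le u_k-V\le\varepsilon_k$. Like each $u_k$, the limit is continuous, has slices in $\PSH(X,\omega)$, and is $\omega$-subharmonic on graphs. On the boundary $H_k(\nu)\le\|\cdot\|^2_{(k-k_0)\nu}$, so (\ref{lower}) and Lemma \ref{first} give $\nu-C/k\le u_k\le\nu+\varepsilon_k$. Thus $V=\nu$ there.

Suppose now that $V$ is $C^2$. Then $V\in\mathcal S$ by (\ref{sub}), and $V$ is the largest element of $\mathcal S$ by Lemma \ref{second}. Consider a point where $\eta=\omega_{V(t,\cdot)}$ is positive. If $c(V)>0$ there, we could add to $V$ a small nonnegative bump function of $(t,x)$, supported near that point, without leaving $\mathcal S$. Hence $c(V)=0$. This is (\ref{hme}), because by (\ref{formula})
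$$4c(V)=\sum_j\big(V_{t_jt_j}-|\bar\partial V_{t_j}|^2_\eta\big)=\sum_j\big(V_{t_jt_j}-\tfrac12|\nabla V_{t_j}|_V^2\big).$$
At any other point, $\eta$ has a vector $\xi\ne0$ in its kernel. Since $c(V)\ge0$, the real affine function $\lambda\mapsto\Omega_V(\partial_j+\lambda\xi,\partial_j+\lambda\xi)$ is bounded below on $\C$. So $\Omega_V(\xi,\partial_j)=0$ for all $j$. Thus $\xi$ lies in the kernels of both $\Omega_V$ and $\beta$, and the top degree form $\Omega_V^{n+1}\wedge\beta^{m-1}$ vanishes there too.
\end{proof}

\end{document}
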